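\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Lagrangian structure functions of rough incompressible flows. Fonctions de structure lagrangiennes des \'ecoulements incompressibles peu r\'eguliers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the Euler and Navier--Stokes equations on the torus whose increments in space are of order $|y|^\sigma$ in $L^p$ mean. For $\sigma<1/2$ and $p>2$ we prove that the increments in time of the velocity of the fluid particles are of order $\tau^{\sigma/(1-\sigma)}$ in weak $L^q$, where $q=p(1-\sigma)$. The bound is uniform in the viscosity and holds for every measure-preserving choice of trajectories. Larger values of $\sigma$ are treated with increments of higher order. This answers a question of Drivas. It also proves, as an inequality, the multifractal relation between the Eulerian and Lagrangian scaling exponents. In particular Kolmogorov's scaling for the absolute third moment implies the Landau--Obukhov bound, up to a logarithm. Examples show that the exponents and the logarithm are optimal.
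\\ \\
Pour les solutions faibles des \'equations d'Euler et de Navier--Stokes, on majore les incr\'ements en temps de la vitesse des particules par les incr\'ements moyens en espace du champ de vitesse, uniform\'ement en la viscosit\'e. On obtient ainsi, sous forme d'une in\'egalit\'e optimale, la relation multifractale entre exposants eul\'eriens et lagrangiens.
\end{abstract}

\section{Introduction}

Our main result bounds the fluctuations in time of the velocity of a fluid particle by the averaged fluctuations in space of the velocity field, with constants which do not depend on the viscosity. The case of a perfect fluid and of first-order increments is simpler, and we state it first.

\subsection{Lagrangian structure functions of a perfect fluid}

Let $d\geq2$ and $T>0$, and let $dx$ be the normalized Lebesgue measure on $\T^d:=(\R/2\pi\Z)^d$. We consider the system
\begin{equation}\label{NS}
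\partial_t u+\div(u\otimes u)+\nabla\Pi=\nu\Delta u+f,\qquad \div u=0\qquad\text{in }(0,T)\times\T^d,
\end{equation}
with $\nu\geq0$. By a solution we mean a field $u\in L^2((0,T)\times\T^d)$ which satisfies \eqref{NS} in the sense of distributions for some pressure $\Pi$. No energy inequality is required. For an interval $I\subset(0,T)$ we set
\[
\|g\|_{r,I}:=\Big(\frac1T\int_I\int_{\T^d}|g|^r\,dx\,dt\Big)^{1/r},\qquad \delta_yg(t,x):=g(t,x)-g(t,x-y),
\]
and we omit $I$ when $I=(0,T)$. These norms increase with $r$. The quantity $\|\delta_yu\|_p^p$ is the absolute \emph{Eulerian structure function} of order $p$.

At this level of regularity several trajectories may start from the same point. We therefore use generalized flows, in the spirit of Brenier \cite{Br}.

\begin{Definition}\label{DefFlow}
A flow of $u$ is a Borel probability measure $\eta$ on $C([0,T];\T^d)$ such that
\begin{enumerate}
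\item for each $t$, the image of $\eta$ by $\gamma\mapsto\gamma(t)$ is $dx$;
\item $\eta$-almost every $\gamma$ is absolutely continuous, with $\gamma'(t)=u(t,\gamma(t))$ for almost every $t$.
\end{enumerate}
\end{Definition}

By the first condition, the choice of a representative of $u$ is irrelevant. Every solution has at least one flow (see the appendix). When $u$ is smooth, $\eta$ is the law of the trajectory of a particle chosen uniformly at random.

Let $d_\tau v(t):=v(t+\tau)-v(t)$. For $m\geq1$ and $I_{m,\tau}:=\{t\in I\ /\ t+m\tau\in I\}$ we define
\begin{align*}
\cP^m_I(\tau,\lambda)&:=\frac1T\int_{I_{m,\tau}}\eta\big\{\gamma\ /\ |d_\tau^m\gamma'(t)|>\lambda\big\}\,dt\ \leq1,\\
\cS^m_{a,I}(\tau)&:=\frac1T\int_{I_{m,\tau}}\int|d_\tau^m\gamma'(t)|^a\,d\eta\,dt=a\int_0^\infty\lambda^{a-1}\cP^m_I(\tau,\lambda)\,d\lambda .
\end{align*}
The latter is the \emph{Lagrangian structure function} of order $a>0$.

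In Kolmogorov's theory, space increments have size $(\varepsilon|y|)^{1/3}$, where $\varepsilon$ is the rate of energy dissipation. The Landau--Obukhov law gives the size $(\varepsilon\tau)^{1/2}$ to the increments of the velocity of a particle \cite{LL}. A rigorous link is known in H\"older spaces. The work of Isett \cite{Is} shows that the trajectories of an Euler flow in $L^\infty_tC^\sigma_x$ are of class $C^{1/(1-\sigma)}$ when this exponent is not an integer. Chang \cite{Ch} has recently obtained such estimates for the Navier--Stokes equations, uniformly in $\nu$.

However, turbulence is intermittent, and what is observed is the scaling of averages rather than a H\"older bound \cite{Fr}. In \cite[Section 7]{Dr} Drivas asks whether the regularity of trajectories has a Besov counterpart, and whether it could hold uniformly along solutions of the Navier--Stokes equations. He also points out the difficulty: one has to average over trajectories which may depend very irregularly on their label. Our first result is such a counterpart.

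\begin{Theorem}\label{ThE}
Let $p\in[2,\infty)$, $\sigma\in(0,1/2)$ and $q:=p(1-\sigma)$. There is $C=C(d,p,\sigma)$ such that the following holds. Let $u$ be a solution of \eqref{NS} with $\nu=0$ and $f=0$, such that $\|\delta_yu\|_p\leq M|y|^\sigma$ for all $y\in\R^d$. Then for every flow of $u$ and all $\tau,\lambda>0$,
\[
\cP^1_{(0,T)}(\tau,\lambda)\leq C\,M^p\,\tau^{\sigma p}\,\lambda^{-q}.
\]
\end{Theorem}

In other words $d_\tau\gamma'$ is of order $\tau^{\sigma/(1-\sigma)}$ in weak $L^q$. The exponent of $\tau$ is the same as in the H\"older case, but the integrability drops from $p$ to $q$. Theorem \ref{ThOpt} below shows that this drop is unavoidable.

\begin{Remark}\rm
The hypothesis holds when $u\in L^p(0,T;B^\sigma_{p,\infty})$. In this class Colombo, De Rosa and Forcella \cite{CDF} obtained Besov regularity in time at a fixed position. The exponent is then $\sigma$, and the improvement to $\sigma/(1-\sigma)$ is specific to the particle frame.
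\end{Remark}

\begin{Remark}\rm
No regularity with respect to the label is used, only the invariance of the measure. To estimate the probability that an increment exceeds $\lambda$, we cut the velocity at the length scale $\lambda\tau$. A truncation which depends on the level is familiar from real interpolation. This particular one is the eddy turnover relation used by Borgas \cite{Bo}.
\end{Remark}

\subsection{Lagrangian structure functions of a viscous fluid}

We now allow viscosity, forcing, increments of any order and laws other than powers. We say that $\omega:(0,\infty)\to(0,\infty)$ is a \emph{modulus of order $m$} if there are exponents
\begin{equation}\label{sigmas}
\frac{m-1}{m}<\sigma_1\leq\sigma_2<\frac{m}{m+1}
\end{equation}
such that $\ell^{-\sigma_1}\omega(\ell)$ is nondecreasing and $\ell^{-\sigma_2}\omega(\ell)$ is nonincreasing. Our main theorem is the following.

\begin{Theorem}\label{ThNS}
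Let $m\geq1$ and $p\in(m+1,\infty)$. Let $\omega$ be a modulus of order $m$ and $M:=\omega(1)$. Let $u$ be a solution of \eqref{NS}, with $\nu\geq0$ and $f\in C^m([0,T]\times\T^d)$, such that
\begin{equation}\label{HypS}
\|\delta_yu\|_p\leq\omega(|y|)\quad\text{for all }y\in\R^d\setminus\{0\},
\end{equation}
\begin{equation}\label{HypN}
\|u\|_p\leq M,\qquad MT\geq1,\qquad \|\partial_t^a\nabla^bf\|_{L^\infty}\leq M^{a+2}\ \text{ for }a+b\leq m.
\end{equation}
Let $I:=(T/2,T)$. Then for every flow of $u$ and all $\tau,\lambda>0$,
\begin{equation}\label{Main}
\cP^m_I(\tau,\lambda)\leq C\Big(\frac{\omega(\min(\lambda\tau,1))}{\lambda}\Big)^p,
\end{equation}
where $C$ depends only on $d,m,p,\sigma_1,\sigma_2$. When $\nu=0$ one may take $I=(0,T)$, and $p=m+1$ is allowed.
\end{Theorem}

The conditions \eqref{HypN} are normalizations, since they can be met by multiplying $\omega$ by a constant. Estimate \eqref{Main} holds for all time lags, including those in the dissipative range. For power laws it has the following consequences.

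\begin{Corollary}\label{CorPower}
Assume the hypotheses of Theorem \ref{ThNS} with $\omega(\ell)=M\ell^\sigma$. Set $q:=p(1-\sigma)$ and $\lambda_\tau:=(M\tau^\sigma)^{1/(1-\sigma)}$, and let $M\tau\leq1/2$.
\begin{enumerate}
\item[(i)] One has $\cP^m_I(\tau,\lambda)\leq C(\lambda_\tau/\lambda)^q$, and
\[
\cS^m_{a,I}(\tau)\leq C_a\lambda_\tau^a\ \text{ for }0<a<q,\qquad \cS^m_{q,I}(\tau)\leq C\lambda_\tau^q\log\frac1{M\tau}.
\]
\item[(ii)] If moreover $\sum_{j\geq0}2^{j\sigma p}\sup_{|y|\leq2^{-j}}\|\delta_yu\|_p^p\leq M^p$, then $\cS^m_{q,I}(\tau)\leq C\lambda_\tau^q$.
\item[(iii)] For $\eta$-almost every $\gamma$, one has $\gamma'\in B^\beta_{q,q}(I)$ for all $0<\beta<\sigma/(1-\sigma)$.
\end{enumerate}
\end{Corollary}

The case of turbulence is $m=1$, $p=3$, $\sigma=1/3$ and $M^3=\varepsilon$. Under the normalization \eqref{HypN}, the bound $\|\delta_yu\|_3^3\leq\varepsilon|y|$ implies
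\begin{equation}\label{LO}
\cP^1_I(\tau,\lambda)\leq C\,\frac{\varepsilon\tau}{\lambda^2},\qquad \cS^1_{2,I}(\tau)\leq C\,\varepsilon\tau\log\frac{1}{\varepsilon^{1/3}\tau},
\end{equation}
with $C$ depending only on $d$. This is the upper bound in the Landau--Obukhov law, however intermittent the flow is.

Let us turn to the scaling exponents. Consider a family of solutions of \eqref{NS} on $(0,T)$, with arbitrary viscosities, each endowed with a flow, and let $I=(T/2,T)$. We denote by $\zeta(p)$ the supremum of the numbers $z$ such that $\|\delta_yu\|_p^p=O(|y|^z)$ as $y\to0$. We denote by $\xi_m(a)$ the supremum of the numbers $z$ such that $\cS^m_{a,I}(\tau)=O(\tau^z)$ as $\tau\to0$. Both bounds are required uniformly over the family.

The multifractal model \cite{Fr,Bo,Bi} assumes that the local exponent $h$ occurs on a set of codimension $\kappa(h)$, and predicts
\[
\zeta(p)=\inf_h\big(ph+\kappa(h)\big),\qquad \xi(a)=\inf_h\frac{ah+\kappa(h)}{1-h}.
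\]
Eliminating $\kappa$ gives the bridge relation $\xi(p-\zeta(p))=\zeta(p)$. As far as we know, it had only been derived heuristically.

\begin{Corollary}\label{CorBridge}
Let $m\geq1$ and $p\in(m+1,\infty)$. Assume that in the family the velocities are bounded in $L^p$ and the forces are bounded in $C^m$. If $0<\zeta(p)<pm/(m+1)$, then
\begin{equation}\label{Bridge}
\xi_m\big(p-\zeta(p)\big)\geq\zeta(p).
\end{equation}
\end{Corollary}

The reverse inequality is false in general, since particles have constant velocity in a steady shear flow, however rough its profile is. On the other hand our upper bounds are attained.

\begin{Theorem}\label{ThOpt}
Let $m\geq1$ and $I=(T/2,T)$. In the following statements $u$ is a bounded steady solution of \eqref{NS} with $\nu=0$ and $f=0$, endowed with any of its flows.
\begin{enumerate}
\item[(i)] Let $p\in[2,\infty)$, $\sigma\in(0,1)$ and $q=p(1-\sigma)$. There are $u$ with $\|\delta_yu\|_p\leq C|y|^\sigma$, a constant $c>0$ and a sequence $\tau_i\to0$ such that
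\[
\cS^m_{q,I}(\tau_i)\geq c\,\tau_i^{\sigma p}\log\frac1{\tau_i},\qquad\text{and}\qquad \xi_m(a)<\frac{a\sigma}{1-\sigma}\ \text{ for all }a>q.
\]
\item[(ii)] Let $H\subset(0,1)$ be compact and nonempty, let $\kappa:H\to[0,2]$ be continuous, and set $z(p):=\min_{h\in H}(ph+\kappa(h))$. There is $u$ such that, for all $p>m+1$ with $z(p)<pm/(m+1)$, one has $\zeta(p)=z(p)$ and equality holds in \eqref{Bridge}.
\end{enumerate}
\end{Theorem}

Thus the logarithm in \eqref{LO} cannot be removed. Moreover the most direct Besov analogue of Isett's theorem, namely $\cS^m_{p,I}(\tau)\leq C\tau^{p\sigma/(1-\sigma)}$, is false.

\begin{Remark}\rm
The method comes from the paper of Glass, Sueur and Takahashi \cite{GST}, which refines an argument of Kato \cite{Ka}. One applies the material derivative $D$ repeatedly and commutes it with the spatial operators which determine the velocity. The pressure drops out, and what remains is a sum of products of material derivatives of lower order, so that an induction can be run. In \cite{GST} no spatial regularity is lost, and the issue is the growth of the constants. Here each step costs $1-\sigma$ derivatives and some integrability, so the induction stops after $m$ steps. The last step is then turned into a bound on $\cP^m_I$.

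The integrability exponents $p/(k+1)$ appear in the work of Sueur \cite{Su} on Yudovich solutions. Commutators of iterated advective derivatives with Littlewood--Paley blocks are central in \cite{Is}. Kernels are differentiated along pairs of particles in \cite{CVW}. The idea of dominating the viscous term by the inertial one, through the damping of each block, is used in $L^\infty$ in \cite{Ch}.
\end{Remark}

\begin{Remark}\rm
The Eulerian bound \eqref{HypS} is a hypothesis, and we do not claim that it holds uniformly in $\nu$ in three dimensions. It concerns absolute moments, so it does not follow from the four-fifths law. Also, the values $\sigma=1/2,2/3,\dots$ are excluded by \eqref{sigmas}, as they are in \cite{Is}. For these values we only obtain the bounds corresponding to any smaller $\sigma$. This is enough for Corollary \ref{CorBridge}.
\end{Remark}

Section \ref{SecE} contains the proof of Theorem \ref{ThE}. In Section \ref{SecSk} we reduce Theorem \ref{ThNS} to two propositions. They rely on formal identities stated in Section \ref{SecF}, and they are proved in Section \ref{SecP}. The identities are established in Section \ref{SecPF}. Sections \ref{SecC} and \ref{SecO} deal with the corollaries and with Theorem \ref{ThOpt}.

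\section{Proof of Theorem \ref{ThE}}\label{SecE}

The three lemmas of this section are stated for \eqref{NS} in general, since they will be used again. A solution $u$ and a flow $\eta$ are fixed. The image of $dt\otimes\eta$ by $(t,\gamma)\mapsto(t,\gamma(t))$ is $dt\otimes dx$, a fact that we use throughout.

\subsection{Notations and material derivative}

Let $\chi$ be a smooth real radial function on $\R^d$, equal to $1$ for $|\xi|\leq1/2$ and to $0$ for $|\xi|\geq1$. For $J\geq0$, let $S_J$ be the Fourier multiplier of symbol $\chi(2^{-J}\xi)$. Let $P_0:=S_0$, which is the mean value, and $P_j:=S_j-S_{j-1}$ for $j\geq1$.

We call \emph{kernel} a real Schwartz function $K$ on $\R^d$ whose Fourier transform is supported in $\{1/4\leq|\xi|\leq1\}$, and we write $K_j(y):=2^{jd}K(2^jy)$. Since $K$ has zero integral,
\begin{equation}\label{conv}
K_j*g=-\int_{\R^d}K_j(y)\,\delta_yg\,dy .
\end{equation}
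For $j\geq1$ one has $P_jg=\phi_j*g$, where $\phi$ is a kernel. We use freely Bernstein's inequalities and the uniform boundedness of the $S_J$ on the Lebesgue spaces.

\begin{Definition}
Let $F,G\in L^1(I\times\T^d)$. We write $DF=G$ on $I$ if, for $\eta$-almost every $\gamma$, the function $t\mapsto G(t,\gamma(t))$ is the distributional derivative of $t\mapsto F(t,\gamma(t))$ on $I$.
\end{Definition}

\begin{Lemma}\label{LemD}
\begin{enumerate}
\item[(a)] If $F_n\to F$ and $DF_n\to G$ in $L^1(I\times\T^d)$, then $DF=G$.
\item[(b)] If $F$ is a trigonometric polynomial in $x$ with coefficients in $W^{1,1}(I)$, then $DF=\partial_tF+u\cdot\nabla F$.
\item[(c)] If $DF$ exists and $uF\in L^1(I\times\T^d)$, then the Fourier coefficients of $F$ belong to $W^{1,1}(I)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), after extraction both convergences hold in $L^1(I)$ along almost every path. Statement (b) is the chain rule for absolutely continuous functions. For (c), the product rule gives $D(Fe^{-i\xi\cdot x})=(DF-i(\xi\cdot u)F)e^{-i\xi\cdot x}$ for $\xi\in\Z^d$, and we integrate this relation with respect to $\eta$.
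\end{proof}

Let $A$ be the matrix of kernels with Fourier transform $\hat\phi(\xi)(\mathrm{Id}-\xi\otimes\xi/|\xi|^2)$. We set $f_j:=A_j*f$ for $j\geq1$ and $f_0:=P_0f$. The next identity is a variant of the commutator formula of Constantin, E and Titi \cite{CET}.

\begin{Lemma}\label{LemFirst}
One has $DP_0u=f_0$ and, for $j\geq1$,
\begin{equation}\label{First}
DP_ju=Q_j+\nu\Delta P_ju+f_j,\quad\text{where}\quad Q_j:=-2^j\sum_{l=1}^d\int_{\R^d}(\partial_lA)_j(y)\,\delta_yu\;\delta_yu^l\,dy .
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows by taking the mean value of \eqref{NS}. The convolution by $A_j$ annihilates gradients and maps $u$ to $P_ju$. Hence
\[
\partial_tP_ju=-A_j*\div(u\otimes u)+\nu\Delta P_ju+f_j,
\]
and Lemma \ref{LemD}(b) applies. Omitting the time variable, we have
\[
u\cdot\nabla(A_j*u)-A_j*\div(u\otimes u)=2^j\sum_l\int(\partial_lA)_j(y)\,u(x-y)\,\delta_yu^l(x)\,dy .
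\]
Since $\div u=0$, formula \eqref{conv} gives $\sum_l\int(\partial_lA)_j(y)\,\delta_yu^l\,dy=0$. We may therefore replace $u(x-y)$ by $u(x-y)-u(x)=-\delta_yu(x)$.
\end{proof}

\begin{Lemma}\label{LemCheb}
Let $w$ be a vector field such that $D^mw$ exists on $I$, and let $p,r\geq1$. Then
\[
\cP^m_I(\tau,\lambda)\leq\Big(\frac{2^{m+1}\|u-w\|_{p,I}}{\lambda}\Big)^p+\Big(\frac{2\tau^m\|D^mw\|_{r,I}}{\lambda}\Big)^r .
\]
\end{Lemma}

\begin{proof}
Write $g^\gamma(t):=g(t,\gamma(t))$. For almost every $\gamma$ one has $w^\gamma\in W^{m,1}(I)$. So for almost every $t\in I_{m,\tau}$,
\[
d_\tau^m\gamma'(t)=d_\tau^m(u-w)^\gamma(t)+\int_{[0,\tau]^m}(D^mw)^\gamma(t+t_1+\dots+t_m)\,dt_1\cdots dt_m .
\]
We apply Minkowski's inequality for the measure $T^{-1}dt\otimes\eta$, with $t\in I_{m,\tau}$. The first term has $L^p$ norm at most $2^m\|u-w\|_{p,I}$. The second has $L^r$ norm at most $\tau^m\|D^mw\|_{r,I}$. Chebyshev's inequality at the level $\lambda/2$ gives the result.
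\end{proof}

\subsection{Conclusion of the proof}

Under the hypotheses of Theorem \ref{ThE}, formulas \eqref{conv} and \eqref{First} give, for $j\geq1$,
\[
\|P_ju\|_p\leq CM2^{-j\sigma},\qquad\|DP_ju\|_{p/2}\leq CM^22^{j(1-2\sigma)} .
\]
Moreover $DP_0u=0$. As $0<\sigma<1/2$, we obtain by summation
\[
\|u-S_Ju\|_p\leq CM2^{-J\sigma},\qquad\|DS_Ju\|_{p/2}\leq CM^22^{J(1-2\sigma)} .
\]
If $\lambda\tau\leq1$, we choose $J\geq0$ with $2^{-J}\leq\lambda\tau<2^{1-J}$ and apply Lemma \ref{LemCheb} with $w=S_Ju$, $m=1$ and $r=p/2$. Both terms are bounded by $CM^p(\lambda\tau)^{\sigma p}\lambda^{-p}$. If $\lambda\tau>1$, we take $w=S_0u$ and obtain the bound $CM^p\lambda^{-p}$, which is smaller. Theorem \ref{ThE} is proved. \qed

\section{Skeleton of the proof of Theorem \ref{ThNS}}\label{SecSk}

Replacing $u$ by $M^{-1}u(t/M,x)$ changes $(\nu,T,\tau,\lambda,\omega)$ into $(\nu/M,MT,M\tau,\lambda/M,\omega/M)$ and $f$ into $M^{-2}f(t/M,x)$. This leaves the statement invariant, so we assume that $M=1$ and $T\geq1$. Until the end of Section \ref{SecP}, constants depend only on $d,m,p,\sigma_1,\sigma_2$.

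For $0\leq k\leq m$ and $j\geq0$ we set
\[
\omega_j:=\omega(2^{-j}),\qquad b_k(j):=2^{jk}\omega_j^{k+1},\qquad r_k:=\frac p{k+1}.
\]
We will show that $D^kP_ju$ has size $b_k(j)$ in $L^{r_k}$. For $i\leq j$ the ratio $\omega_j/\omega_i$ lies between $2^{-\sigma_2(j-i)}$ and $2^{-\sigma_1(j-i)}$. By \eqref{sigmas} there is therefore $\epsilon>0$ such that, for $0\leq i\leq j$,
\begin{align}
2^{-(1-\epsilon)(j-i)}&\leq b_k(j)/b_k(i)\leq2^{-\epsilon(j-i)}\qquad\text{if }k\leq m-1,\label{B1}\\
2^{\epsilon(j-i)}&\leq b_m(j)/b_m(i)\leq2^{j-i}.\label{B2}
\end{align}
Since $\omega_0=1$ and $2^j\omega_j\geq1$, we also have
\begin{equation}\label{B3}
b_k(0)=1,\qquad 2^{-j}\leq b_0(j)\leq b_1(j)\leq\dots\leq b_m(j).
\end{equation}

If $\nu>0$ we let $I_k:=(\frac{kT}{2m},T)$, and if $\nu=0$ we let $I_k:=(0,T)$. For $0\leq k\leq m-1$, the induction hypothesis $(H_k)$ consists of the following three assertions on $I_k$. First, for $i\leq k$ the derivatives $U_i:=D^iu$ and $D^iP_ju$ exist, and $U_i=\sum_jD^iP_ju$ in $L^{r_i}$. Next,
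\begin{align}
\|P_jU_i\|_{r_i,I_k}&\leq Cb_i(j)&&\text{for }0\leq i\leq k,\ j\geq0,\label{Ha}\\
\nu4^j\|P_jU_i\|_{r_{i+1},I_k}&\leq Cb_{i+1}(j)&&\text{for }0\leq i\leq k-1,\ j\geq1.\label{Hb}
\end{align}
Inequality \eqref{Hb} says that the viscous term is no larger than one more material derivative.

The hypothesis $(H_0)$ follows from \eqref{HypS}, \eqref{HypN}, \eqref{conv} and the inequality $\omega(|y|)\leq\omega_j(1+2^j|y|)$. The induction rests on two propositions.

\begin{Proposition}\label{PropA}
Let $1\leq k\leq m$ and assume $(H_{k-1})$. Then $D^kP_ju$ exists on $I_k$, and
\[
\|D^kP_ju\|_{r_k,I_k}\leq Cb_k(j)\quad(j\geq0),\qquad\nu4^j\|P_jU_{k-1}\|_{r_k,I_k}\leq Cb_k(j)\quad(j\geq1).
\]
\end{Proposition}

\begin{Proposition}\label{PropB}
If $1\leq k\leq m-1$, then $(H_{k-1})$ implies $(H_k)$.
\end{Proposition}

Let us deduce Theorem \ref{ThNS}. By Proposition \ref{PropB}, $(H_{m-1})$ holds. We apply Proposition \ref{PropA} with $k=m$ and sum over $j\leq J$, using \eqref{B2}. We also sum \eqref{Ha}, with $i=0$, over $j>J$. This gives
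\[
\|D^mS_Ju\|_{r_m,I_m}\leq C2^{Jm}\omega_J^{m+1},\qquad\|u-S_Ju\|_p\leq C\omega_J .
\]
If $\lambda\tau\leq1$, choose $J$ with $2^{-J}\leq\lambda\tau<2^{1-J}$. Then $\omega_J\leq\omega(\lambda\tau)$ and
\[
\lambda^{-1}\tau^m2^{Jm}\omega_J^{m+1}\leq2^m(\omega_J/\lambda)^{m+1}.
\]
Lemma \ref{LemCheb} with $w=S_Ju$ and $r=r_m$ yields \eqref{Main}. If $\lambda\tau>1$, we use the same lemma with $w=0$. \qed

\section{Formal identities}\label{SecF}

Let $s\geq0$ and $\alpha=(\alpha_0,\dots,\alpha_s)\in\N^{s+1}$. Given a kernel $K$ and indices $c_0,\dots,c_s\in\{1,\dots,d\}$, we consider the family of functions
\begin{equation}\label{Brick}
B_j:=2^{js}\int_{\R^d}K_j(y)\prod_{i=0}^s\delta_yU_{\alpha_i}^{c_i}\,dy,\qquad j\geq1,
\end{equation}
where $U^c$ is the $c$-th component of $U$. Borrowing a word from \cite{GST}, we call it a \emph{brick}. Its \emph{order} is $s+|\alpha|$, where $|\alpha|:=\alpha_0+\dots+\alpha_s$.

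We denote by $\cM_k$ the set of families $(R_j)_{j\geq1}$ whose components are finite sums of bricks of order $k$ with $s\geq1$. Thus $\cM_0=\{0\}$, and the elements of $\cM_k$ involve only $U_0,\dots,U_{k-1}$. The family $(Q_j)$ of Lemma \ref{LemFirst} belongs to $\cM_1$.

\begin{Proposition}\label{PropF}
Let $1\leq k\leq m$. Assume that on an interval $I$ the fields $U_i=D^iu$ exist and belong to $L^{r_i}$ for $i\leq k-1$. Then for $j\geq1$ the derivatives below exist on $I$, and
\begin{align}
D^{k-1}P_ju&=P_jU_{k-1}+R^1_j,\label{F1}\\
D^kP_ju&=\nu\Delta P_jU_{k-1}+R^2_j+\nu4^jR^3_j+D^{k-1}f_j,\label{F2}\\
DP_jU_{k-1}&=D^kP_ju+R^4_j,\label{F3}
\end{align}
where $R^1,R^3\in\cM_{k-1}$ and $R^2,R^4\in\cM_k$. The kernels and indices of the bricks involved depend only on $d$ and $k$. Moreover, for $j\geq0$, $D^{k-1}f_j$ is a sum, with coefficients depending only on $k$, of terms
\begin{equation}\label{F4}
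\partial_t^a\nabla^bf_j\{U_{\alpha_1},\dots,U_{\alpha_b}\}\qquad\text{with }a+b+\alpha_1+\dots+\alpha_b=k-1 .
\end{equation}
\end{Proposition}

\section{Proofs of the results of Section \ref{SecSk}}\label{SecP}

\subsection{A regularity lemma}

The following lemma is only needed when $\nu>0$. It is the reason for the strict inequality $p>m+1$.

\begin{Lemma}\label{LemPar}
Let $1<r<\infty$, $j\geq1$ and $0\leq t_0<t_1<T$, and set $I=(t_0,T)$, $I'=(t_1,T)$. Let $F$ be a real trigonometric polynomial in $x$, with frequencies in $\{2^{j-2}\leq|\xi|\leq2^j\}$ and coefficients in $W^{1,1}(I)$. If $\partial_tF+u\cdot\nabla F-\nu\Delta F=G$, then
\[
\nu4^j\|F\|_{r,I'}\leq C(d,r)\big(\|G\|_{r,I}+(t_1-t_0)^{-1}\|F\|_{r,I}\big).
\]
\end{Lemma}

\begin{proof}
We use the following inequality, due to Danchin and Planchon (see \cite{Da,Pl}), whose proof we recall. If $g$ is a real function on $\T^d$ with frequencies as above, then
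\begin{equation}\label{DP}
E:=-\int\Delta g\;|g|^{r-2}g\,dx\geq c\,4^j\|g\|_{L^r}^r .
\end{equation}
For $r\geq2$, write $g=\div W$ with $\|W\|_{L^r}\leq C2^{-j}\|g\|_{L^r}$. Since $E=(r-1)\int|\nabla g|^2|g|^{r-2}$,
\[
\|g\|^r_{L^r}=-(r-1)\int W\cdot\nabla g\,|g|^{r-2}\leq CE^{1/2}\|W\|_{L^r}\|g\|_{L^r}^{(r-2)/2},
\]
which gives \eqref{DP}. For $r<2$, let $g_\rho:=(g^2+\rho)^{1/2}$ with $\rho>0$. An integration by parts and H\"older's inequality give
\[
-\int\Delta g\;g_\rho^{r-2}g\geq(r-1)\int|\nabla g|^2g_\rho^{r-2}\geq(r-1)\|\nabla g\|_{L^r}^2\|g_\rho\|_{L^r}^{r-2}.
\]
We let $\rho\to0$ and use $\|\nabla g\|_{L^r}\geq c2^j\|g\|_{L^r}$.

Now let $\theta(t):=\min\{1,(t-t_0)/(t_1-t_0)\}$. The function $\tilde F:=\theta F$ solves the same equation with right-hand side $\tilde G:=\theta G+\theta'F$, and vanishes at time $t_0$. We multiply by $|\tilde F|^{r-2}\tilde F$ and integrate over $I\times\T^d$. The transport term vanishes, because $|\tilde F|^r$ is $C^1$ in $x$ and $\div u=0$. The time derivative has a nonnegative contribution. By \eqref{DP} we obtain $c\nu4^j\|\tilde F\|_{r,I}^r\leq\|\tilde G\|_{r,I}\|\tilde F\|_{r,I}^{r-1}$, and the lemma follows.
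\end{proof}

\subsection{Estimates of the bricks}

\begin{Lemma}\label{LemBricks}
Let $1\leq k\leq m$ and assume $(H_{k-1})$. For each of the families $R\in\cM_k$ and $R'\in\cM_{k-1}$ provided by Proposition \ref{PropF}, and for $j\geq1$,
\[
\|R_j\|_{r_k,I_{k-1}}\leq Cb_k(j),\qquad\nu4^j\|R'_j\|_{r_k,I_{k-1}}\leq Cb_k(j).
\]
\end{Lemma}

\begin{proof}
All norms are taken on $I_{k-1}$. Let $n\leq k-1$. By \eqref{Ha}, \eqref{B1} and Bernstein's inequality,
\begin{equation}\label{Incr}
\|\delta_yU_n\|_{r_n}\leq C\sum_{l\leq j}2^l|y|\,b_n(l)+C\sum_{l>j}b_n(l)\leq C(1+2^j|y|)\,b_n(j).
\end{equation}
The same bound holds for $S_JU_n$ and $(1-S_J)U_n$, uniformly in $J$.

For a brick \eqref{Brick} of order $k$ one has
\begin{equation}\label{Homog}
\sum_{i=0}^s\frac1{r_{\alpha_i}}=\frac1{r_k},\qquad2^{js}\prod_{i=0}^sb_{\alpha_i}(j)=b_k(j).
\end{equation}
Since $r_k\geq1$ and $\int|K_j(y)|(1+2^j|y|)^{s+1}dy$ does not depend on $j$, the first estimate follows from \eqref{Incr} by the inequalities of Minkowski and H\"older.

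Consider now a brick of order $k-1$ with $s\geq1$. It has at most $m$ factors, and $\alpha_i\leq k-2$ for all $i$. Fix an integer $N$ with $m2^{-N}\leq1/4$ and set $J:=\max(j-N,0)$. In each factor we write $U_{\alpha_i}=S_JU_{\alpha_i}+(1-S_J)U_{\alpha_i}$, and we expand the product.

The term containing only low frequencies vanishes. Indeed, if $J=0$ all its factors are zero. If $J=j-N$, the product is a trigonometric polynomial in $y$ with frequencies smaller than $2^j/4$, and its integral against $K_j$ is zero.

Every other term has a factor $\delta_y(1-S_J)U_n$ with $n\leq k-2$. By \eqref{B1} and \eqref{B2} we have $b_{n+1}(l)\leq2^{|l-j|}b_{n+1}(j)$. So \eqref{Hb} gives
\[
\nu4^j\|\delta_y(1-S_J)U_n\|_{r_{n+1}}\leq C\sum_{l>J}4^{j-l}b_{n+1}(l)\leq Cb_{n+1}(j).
\]
We bound the remaining factors by \eqref{Incr}. This amounts to increasing one of the $\alpha_i$ by $1$, so \eqref{Homog} applies again and yields the second estimate.
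\end{proof}

\subsection{Proof of Proposition \ref{PropA}}

By \eqref{Ha}, \eqref{B1} and \eqref{B3}, we have $\|U_i\|_{r_i,I_{k-1}}\leq C$ for $i\leq k-1$. Hence Proposition \ref{PropF} applies on $I_{k-1}$.

We begin with the force. By \eqref{HypN} and \eqref{conv}, $|\partial_t^a\nabla^bf_j|\leq C2^{-j}$ for $a+b\leq m-1$. Using \eqref{F4}, H\"older's inequality and \eqref{B3}, we get
\begin{equation}\label{Force}
\|D^{k-1}f_j\|_{r_k,I_{k-1}}\leq C2^{-j}\leq Cb_k(j).
\end{equation}
Since $D^kP_0u=D^{k-1}f_0$, this settles the case $j=0$.

Let $j\geq1$ and $F:=P_jU_{k-1}$. From \eqref{F2}, \eqref{F3}, \eqref{Force} and Lemma \ref{LemBricks} we infer
\begin{equation}\label{Sources}
\|D^kP_ju-\nu\Delta F\|_{r_k,I_{k-1}}+\|DF-\nu\Delta F\|_{r_k,I_{k-1}}\leq Cb_k(j).
\end{equation}
If $\nu=0$ the proof is complete.

If $\nu>0$, then $r_k>1$. The product $uF$ is integrable, because $1/p+1/r_{k-1}=1/r_k<1$. By Lemma \ref{LemD}, the coefficients of $F$ are in $W^{1,1}(I_{k-1})$ and $DF=\partial_tF+u\cdot\nabla F$. We apply Lemma \ref{LemPar} to each component of $F$, with $t_1-t_0=T/(2m)\geq1/(2m)$. With \eqref{Sources}, \eqref{Ha} and \eqref{B3} this gives
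\[
\nu4^j\|F\|_{r_k,I_k}\leq Cb_k(j)+C\|F\|_{r_{k-1},I_{k-1}}\leq Cb_k(j).
\]
By Bernstein's inequality $\nu\Delta F$ satisfies the same bound. The estimate of $D^kP_ju$ then follows from \eqref{Sources}. \qed

\subsection{Proof of Proposition \ref{PropB}}

Let $k\leq m-1$. By Proposition \ref{PropA} and \eqref{B1}, the series $\sum_jD^kP_ju$ converges in $L^{r_k}(I_k\times\T^d)$, and its sum $U_k$ satisfies $\|U_k\|_{r_k,I_k}\leq C$. Since $U_{k-1}=\sum_jD^{k-1}P_ju$, Lemma \ref{LemD}(a) shows that $DU_{k-1}=U_k$.

We can now use Proposition \ref{PropF} at rank $k+1$ on $I_k$. Identity \eqref{F1} reads $P_jU_k=D^kP_ju-R_j$ with $R\in\cM_k$. Proposition \ref{PropA} and Lemma \ref{LemBricks} then give \eqref{Ha} for $i=k$ and $j\geq1$. The case $j=0$ follows from the bound on $U_k$. Finally \eqref{Hb} for $i=k-1$ is part of Proposition \ref{PropA}, and the remaining assertions are contained in $(H_{k-1})$. \qed

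\section{Proof of the formal identities}\label{SecPF}

The fields $U_i$ need not be differentiable in space, so we compute along pairs of trajectories.

\begin{Lemma}\label{LemDB}
Let $B$ be a brick \eqref{Brick} with $s\geq0$, of order at most $m-1$. Let $n:=\max_i\alpha_i$, and assume that $U_0,\dots,U_{n+1}$ exist on $I$, with $U_l\in L^{r_l}$. Then
\begin{align*}
DB_j={}&2^{j(s+1)}\sum_{l=1}^d\int(\partial_lK)_j(y)\,\delta_yu^l\prod_{i=0}^s\delta_yU^{c_i}_{\alpha_i}\,dy\\
&+2^{js}\sum_{i=0}^s\int K_j(y)\,\delta_yU^{c_i}_{\alpha_i+1}\prod_{i'\neq i}\delta_yU^{c_{i'}}_{\alpha_{i'}}\,dy .
\end{align*}
\end{Lemma}

\begin{proof}
Let $K_j^\sharp:=(2\pi)^d\sum_{e\in\Z^d}K_j(\cdot+2\pi e)$, which is a smooth function on $\T^d$. Set
\[
\Gamma(t,\gamma,\tilde\gamma):=2^{js}K^\sharp_j\big(\gamma(t)-\tilde\gamma(t)\big)\prod_{i=0}^s\Big(U^{c_i}_{\alpha_i}(t,\gamma(t))-U^{c_i}_{\alpha_i}(t,\tilde\gamma(t))\Big).
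\]
Since $\tilde\gamma(t)$ has law $dx$, we have $B_j(t,\gamma(t))=\int\Gamma(t,\gamma,\tilde\gamma)\,d\eta(\tilde\gamma)$.

For $\eta\otimes\eta$-almost every pair, each factor of $\Gamma$ belongs to $W^{1,1}(I)$. So $\partial_t\Gamma$ is given by Leibniz's rule. The derivative of the kernel brings the factor $u(t,\gamma(t))-u(t,\tilde\gamma(t))$, and the derivative of any other factor increases the corresponding $\alpha_i$ by $1$.

In each resulting product the sum of the reciprocals of the Lebesgue exponents is $(s+|\alpha|+2)/p\leq(m+1)/p\leq1$. Hence $\Gamma$ and $\partial_t\Gamma$ are integrable for $dt\otimes\eta\otimes\eta$. By Fubini's theorem, for almost every $\gamma$ we may integrate with respect to $\tilde\gamma$ the identity $\int_I(\psi'\Gamma+\psi\,\partial_t\Gamma)\,dt=0$, for every $\psi\in C_c^\infty(I)$. This is the claimed formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropF}]
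Under the hypotheses of the proposition, Lemma \ref{LemDB} has two consequences. First,
\begin{equation}\label{Stab}
D\cM_n\subset\cM_{n+1}\qquad\text{for }n\leq k-1,
\end{equation}
since the bricks of $\cM_n$ have $\alpha_i\leq n-1$. Next, by \eqref{conv}, $K_j*U_n^c$ is a brick with $s=0$. Hence for $n\leq k-2$ the family $D(K_j*U_n)-K_j*U_{n+1}$ belongs to $\cM_{n+1}$. By induction, for every kernel $K$,
\begin{equation}\label{Comm}
\big(D^n(K_j*u)-K_j*U_n\big)_{j\geq1}\in\cM_n\qquad\text{for }n\leq k-1 .
\end{equation}
Taking $K=\phi$ gives \eqref{F1}.

We now apply $D^{k-1}$ to \eqref{First}. By \eqref{Stab}, the family $D^{k-1}Q_j$ belongs to $\cM_k$. Since $\Delta P_ju=4^j(\Delta\phi)_j*u$, relation \eqref{Comm} gives $D^{k-1}\Delta P_ju=\Delta P_jU_{k-1}+4^jR^3_j$ with $R^3\in\cM_{k-1}$. The function $f_j$ is of class $C^m$, so the chain and product rules along almost every path give \eqref{F4}. The terms obtained are integrable by H\"older's inequality. This proves \eqref{F2}.

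Finally \eqref{F3} follows by applying $D$ to \eqref{F1} and using \eqref{Stab}.
\end{proof}

\section{Proofs of Corollaries \ref{CorPower} and \ref{CorBridge}}\label{SecC}

\subsection{Proof of Corollary \ref{CorPower}}

Since $\lambda_\tau^q=M^p\tau^{\sigma p}$, Theorem \ref{ThNS} gives
\[
\cP^m_I(\tau,\lambda)\leq C\min\big\{1,\ (\lambda_\tau/\lambda)^q,\ (M/\lambda)^p\big\}.
\]
The first two bounds give the estimate of $\cS^m_{a,I}$ for $a<q$. For $a=q$ we use the three bounds on $(0,\lambda_\tau)$, $(\lambda_\tau,1/\tau)$ and $(1/\tau,\infty)$ respectively. The first and last intervals contribute $C\lambda_\tau^q$. The second contributes $C\lambda_\tau^q\log(1/(\tau\lambda_\tau))$, and $\tau\lambda_\tau=(M\tau)^{1/(1-\sigma)}$. This proves (i).

For (ii), choose $\sigma_1<\sigma<\sigma_2$ satisfying \eqref{sigmas}. Let $o_0:=M$ and $o_j:=\sup_{|y|\leq2^{-j}}\|\delta_yu\|_p$ for $j\geq1$, and set
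\[
\tilde\omega(\ell):=2\sum_{j\geq0}o_j\min\big\{(2^j\ell)^{\sigma_1},(2^j\ell)^{\sigma_2}\big\}.
\]
This is a modulus of order $m$, with $2M\leq\tilde\omega(1)\leq CM$. It satisfies \eqref{HypS}: for $2^{-j-1}<|y|\leq2^{-j}$ we use the $j$-th term, and for $|y|>1$ we use the first term and $\|u\|_p\leq M$. The sequence $(2^{j\sigma}o_j)$ has $\ell^p$ norm at most $2M$. Young's convolution inequality thus gives $\int_0^1(\ell^{-\sigma}\tilde\omega(\ell))^p\,d\ell/\ell\leq CM^p$. By Theorem \ref{ThNS} and the change of variable $\ell=\lambda\tau$,
\[
\cS^m_{q,I}(\tau)\leq C\tau^{\sigma p}\int_0^\infty\ell^{-\sigma p}\,\tilde\omega(\min(\ell,1))^p\,\frac{d\ell}\ell\leq CM^p\tau^{\sigma p}.
\]

For (iii), note that $q>1$, $\beta<m$ and $\beta q<\sigma p$. By (i), the integral $\int_0^{1/(2M)}\tau^{-\beta q}\cS^m_{q,I}(\tau)\,d\tau/\tau$ is finite. Up to a constant, it is the mean with respect to $\eta$ of the $q$-th power of the $B^\beta_{q,q}(I)$ seminorm of $\gamma'$, defined by differences of order $m$. We let $\beta$ increase along a sequence to $\sigma/(1-\sigma)$. \qed

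\subsection{Proof of Corollary \ref{CorBridge}}

Let $a:=p-\zeta(p)$. Take $\sigma\in(0,\zeta(p)/p)$ such that $1/(1-\sigma)$ is not an integer. There is $m'\leq m$ such that $\ell^\sigma$ is a modulus of order $m'$. For $M$ large enough, all the members of the family satisfy \eqref{HypS} and \eqref{HypN} with $\omega(\ell)=M\ell^\sigma$ and with $m'$ in place of $m$.

Since $a<p(1-\sigma)$ and $d_\tau^m=d_\tau^{m-m'}d_\tau^{m'}$, Corollary \ref{CorPower}(i) gives, for small $\tau$,
\[
\cS^m_{a,I}(\tau)\leq C\cS^{m'}_{a,I}(\tau)\leq C\tau^{a\sigma/(1-\sigma)}.
\]
The exponent tends to $\zeta(p)$ when $\sigma\to\zeta(p)/p$. \qed

\section{Proof of Theorem \ref{ThOpt}}\label{SecO}

We superpose radial vortices with disjoint supports, which is a classical way of producing steady solutions. We work with $d=2$. In higher dimensions one takes the same fields, independent of $x_3,\dots,x_d$.

\subsection{A family of steady solutions}

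Let $g\in C_c^\infty([0,1))$ be equal to $1$ on $[0,1/2]$. The field $V(x):=g(|x|)x^\perp$ is a steady solution of the Euler equations in the plane, with pressure $-\int_{|x|}^\infty g(\rho)^2\rho\,d\rho$. Both the field and the pressure are supported in the unit disc.

Let $n$ range over a set of positive integers. Let $\ell_n:=2^{-n}$, and consider amplitudes $v_n\in(0,1]$ and lengths $L_n\geq\ell_n$ with $\sum L_n\leq1$. Choose disjoint squares of sides $2L_n$ in $\T^2$. In the $n$-th square place $\lfloor L_n/\ell_n\rfloor^2$ disjoint discs of radius $\ell_n$. On each of them, with center $x_*$, put the vortex $v_nV((x-x_*)/\ell_n)$. Let $u_n$ be the sum of these vortices and $u:=\sum_nu_n$. The supports being disjoint, $u$ is a bounded steady solution.

At each point, at most two of the $\delta_yu_n$ are nonzero. Therefore
\begin{equation}\label{Up}
\|\delta_yu\|_p^p\leq C\sum_nL_n^2v_n^p\min(1,|y|/\ell_n)^p .
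\end{equation}
We will combine this with the elementary bound
\begin{equation}\label{Geo}
\sum_{n\geq1}\ell_n^z\min(1,|y|/\ell_n)^p\leq C|y|^z\qquad\text{for }0<z<p .
\end{equation}

In the discs $|x-x_*|\leq\ell_n/2$ the field is a rigid rotation of angular speed $v_n/\ell_n$. For $|y|=\ell_n/8$ we thus have $|\delta_yu|=v_n/8$ on the discs $|x-x_*|\leq\ell_n/4$, whence
\begin{equation}\label{LowE}
\|\delta_yu\|_p^p\geq cL_n^2v_n^p\qquad\text{for }|y|=\ell_n/8 .
\end{equation}
A trajectory starting in an annulus $\ell_n/4\leq|x-x_*|\leq\ell_n/2$ follows this rotation, by the Cauchy--Lipschitz theorem. Its speed is at least $v_n/4$, and its velocity is reversed after the time $\pi\ell_n/v_n$. For this time lag $|d_\tau^m\gamma'|=2^m|\gamma'|\geq v_n/2$. These annuli have total measure at least $cL_n^2$. Hence, for every flow and for $\tau\leq T/(4m)$,
\begin{equation}\label{LowL}
\cS^m_{a,I}(\tau)\geq c_a\sum_{n\,/\,\pi\ell_n=\tau v_n}L_n^2v_n^a .
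\end{equation}

\subsection{Proof of (i)}

Fix $0<h_-<h_+<\sigma$ with $(\sigma-h_-)p\leq2$. Let $(N_i)$ be a sequence of integers which increases so fast that the intervals $\Lambda_i:=[N_i/(1-h_-),N_i/(1-h_+)]$ are disjoint. For each integer $n\in\Lambda_i$ set
\[
h_n:=1-N_i/n\in[h_-,h_+],\qquad v_n:=\ell_n^{h_n},\qquad L_n:=\ell_n^{(\sigma-h_n)p/2}.
\]
Then $L_n\geq\ell_n$, and $\sum L_n\leq1$ if $N_1$ is large. Since $L_n^2v_n^p=\ell_n^{\sigma p}$, inequalities \eqref{Up} and \eqref{Geo} give $\|\delta_yu\|_p\leq C|y|^\sigma$.

Let $\tau_i:=\pi2^{-N_i}$. For all $n\in\Lambda_i$ we have
\[
\pi\ell_n=\tau_iv_n,\qquad L_n^2v_n^q=(\ell_n/v_n)^{\sigma p}=(\tau_i/\pi)^{\sigma p}.
\]
The interval $\Lambda_i$ contains at least $cN_i$ integers, so \eqref{LowL} gives the logarithmic lower bound.

Moreover $v_n=(\tau_i/\pi)^{h_n/(1-h_n)}\geq(\tau_i/\pi)^{h_+/(1-h_+)}$. For $a>q$ we deduce from \eqref{LowL} that
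\[
\xi_m(a)\leq\sigma p+(a-q)\frac{h_+}{1-h_+}<\sigma p+(a-q)\frac\sigma{1-\sigma}=\frac{a\sigma}{1-\sigma}. \tag*{\qed}
\]

\subsection{Proof of (ii)}

Let $(h_n)$ be a sequence in $H$ having every point of $H$ as a cluster value. For $n\geq n_0$ set
\[
v_n:=\ell_n^{h_n},\qquad L_n:=\max\big\{\ell_n,\ n^{-2}\ell_n^{\kappa(h_n)/2}\big\},
\]
with $n_0$ so large that $\sum L_n\leq1$. Since $\kappa\leq2$, we have $n^{-4}\ell_n^{\kappa(h_n)}\leq L_n^2\leq\ell_n^{\kappa(h_n)}$.

Let $p$ be as in the statement. Let $h\in H$ satisfy $ph+\kappa(h)=z(p)$, and consider a subsequence along which $h_n\to h$. Inequalities \eqref{Up} and \eqref{Geo} give $\zeta(p)\geq z(p)$. Inequality \eqref{LowE} along the subsequence gives $\zeta(p)\leq z(p)$.

Finally let $a:=p-z(p)$. Using \eqref{LowL} with $\tau=\pi\ell_n^{1-h_n}$ along the same subsequence, we find
\[
\xi_m(a)\leq\frac{ah+\kappa(h)}{1-h}=\frac{z(p)-z(p)h}{1-h}=z(p).
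\]
The opposite inequality is Corollary \ref{CorBridge}. \qed

\begin{Remark}\rm
A finite partial sum $\tilde u$ of the $u_n$ is smooth. It solves \eqref{NS} with the force $-\nu\Delta\tilde u$, which tends to $0$ in $C^m$ with $\nu$. Hence the bounds of Corollary \ref{CorPower}(i), being uniform in $\nu$, are also optimal among smooth solutions with positive viscosity.
\end{Remark}

\section{Appendix: existence of flows}

We use Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}, in the following form. Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of probability measures on $\R^N$ which solves $\partial_t\mu_t+\div(w\mu_t)=0$, for a Borel field $w$ with $\int_0^T\int|w|^2\,d\mu_t\,dt<\infty$. Then there is a probability measure on $C([0,T];\R^N)$, concentrated on absolutely continuous integral curves of $w$, whose marginal at each time $t$ is $\mu_t$.

Let $\iota(x):=(\cos x_l,\sin x_l)_{1\leq l\leq d}$, which embeds $\T^d$ in $\R^{2d}$. Let $\mu_t$ be the image of $dx$ by $\iota$, and let $w(t,\iota(x)):=d\iota(x)u(t,x)$, extended by $0$ outside $\iota(\T^d)$. The continuity equation holds because $\div u=0$. Almost every curve given by the principle lies in the closed set $\iota(\T^d)$ at all rational times, hence at all times. Composing with $\iota^{-1}$ gives a flow in the sense of Definition \ref{DefFlow}.

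\end{document}
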